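\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\RR}{\mathrel{\mathscr R}}
\newcommand{\LL}{\mathrel{\mathscr L}}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
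\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title[Varieties of idempotent semirings]
{Every variety of idempotent semirings with noncommutative addition is finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all varieties of semirings whose additive and multiplicative
reducts are both bands. Neither operation is assumed to be commutative.
Each such variety is determined by one variety with commutative addition
and at most eight varieties of bands, and we find exactly which of these
systems occur. It follows that the varieties of idempotent semirings form
a countably infinite distributive lattice and that all of them are finitely
based. We also solve the word problem for free idempotent semirings.
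\end{abstract}
\maketitle

\section{Introduction}

An \emph{idempotent semiring} is an algebra $(S,+,\cdot)$ in which
$(S,+)$ and $(S,\cdot)$ are bands, that is, idempotent semigroups, and
\[
 x(y+z)\approx xy+xz,\qquad (x+y)z\approx xz+yz.
\]
Addition need not be commutative, and there are no constants in the
signature. We write $\cI$ for the variety of all idempotent semirings.
A variety is \emph{finitely based} if finitely many identities define it.

Birjukov, Fennemore and Gerhard
\cite{Birjukov1970,Fennemore1971,Gerhard1970} described the lattice of
varieties of bands and showed that each of its members is finitely based.
The corresponding problem for $\cI$ has been solved under several
additional hypotheses. McKenzie and Romanowska \cite{McKenzieRomanowska1979}
treated the case in which both operations are commutative. The case in
which addition also distributes over multiplication was studied in
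\cite{PastijnRomanowska1982} and settled by Pastijn and Guo
\cite{PastijnGuo1999}, whose description involves four copies of the
lattice of band varieties. For commutative addition, the work of Ghosh,
Pastijn and Zhao \cite{PastijnZhao2005,Ghosh2005,Pastijn2005} yields
exactly $78$ varieties, all finitely based. Subvarieties of $\cI$ defined
by conditions on Green's relations are investigated in
\cite{SenGuoShum2000,PastijnZhao2000,ZhaoShumGuo2001}.

Wang and Wang \cite{WangWang2026} have recently extended the finite basis
theorem for commutative addition by removing the law $x+x\approx x$.
The law $x^2\approx x$ cannot be removed, because there is a nonfinitely
based three-element semiring with semilattice addition \cite{Jackson2022}.
Here we keep both idempotent laws and remove commutativity of addition.
To our knowledge, it was not known whether $\cI$ has only countably many
subvarieties, or even whether all its finite members are finitely based.

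The description uses five subvarieties of $\cI$:
\[
\begin{gathered}
 \cP_0:\ x+y\approx y+x,\qquad \cP_1:\ x+y\approx x,\qquad
 \cP_2:\ x+y\approx y,\\
 \cP_3:\ xy\approx x,\qquad \cP_4:\ xy\approx y.
\end{gathered}
\]
For $1\leq i\leq4$, one operation in $\cP_i$ is a projection and the
other is an arbitrary band operation. The subvarieties of $\cP_i$
therefore correspond to the varieties of bands.

A \emph{zero} of a semiring is an element that is neutral for addition
and absorbing for multiplication. For $T\in\cI$, let $T^0\in\cI$ be
obtained by adjoining a new zero. For $1\leq i\leq 4$, a semiring has
\emph{type $i$} if it is isomorphic to $T$ or $T^0$ for some $T\in\cP_i$.

Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $\cW$ be a variety of idempotent semirings.
\begin{enumerate}
\item The variety $\cW$ is generated by $\cW\cap\cP_0$ and its members
of types $1$--$4$.
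\item The variety $\cW$ is finitely based.
\item The following are equivalent: $\cW$ is generated by a finite
semiring; $\cW$ has finitely many subvarieties; $\cW$ contains none of
$\cP_1,\ldots,\cP_4$.
\end{enumerate}
Moreover, the lattice of all varieties of idempotent semirings is
countably infinite and distributive. It is isomorphic to the lattice of
admissible systems defined in Section~\ref{sec:lattice}.
\end{thm}

Adjoining a zero already plays a part in the classification for commutative
addition \cite{Ghosh2005,Pastijn2005}. Finite basis theorems are deduced
from join decompositions of all subvarieties of a given variety in
\cite[Section~3]{WangWang2026} and \cite[Section~8]{MaYue2026}, and our
proof has the same general plan. The main additional difficulty is that
the order of the summands of a term matters, and that the additive reduct
may be any band.

Section~\ref{sec:prelim} fixes notation and states the two classifications
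that we use. Section~\ref{sec:ideal} constructs endomorphisms which send
a prescribed set of summands to a zero. Section~\ref{sec:last} treats the
information detected by semirings of types $3$ and $4$.
Section~\ref{sec:decomposition} treats types $1$ and $2$, and proves the
decomposition of an arbitrary variety. The lattice and explicit finite
bases are obtained in Section~\ref{sec:lattice}, and
Section~\ref{sec:conclusion} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix a countably infinite set $X$ of variables. Words are nonempty products
of variables, unless we explicitly allow an empty word, which stands for
an omitted factor. For a word $\bw$, we denote its set of variables by
$c(\bw)$, its first letter by $h(\bw)$ and its last letter by $t(\bw)$.
In $\cI$, each term is equal to an ordered sum
$\bu=\bu_1+\cdots+\bu_m$ of words, called its \emph{summands}.
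Whenever a variety $\cW\subseteq\cI$ is fixed, $F$ is its free algebra
on $X$, and terms are identified with their values in $F$.

Every band is a semilattice of rectangular bands; see \cite{Howie1995}.
Hence, for an element $a$ of a band, the set of all $s$ with $asa=a$ is
a subsemigroup containing every factor of $a$. In particular,
$\bw\bs\bw=\bw$ whenever $c(\bs)\subseteq c(\bw)$. Furthermore,
\begin{equation}\label{eq:delete}
 aba=a,\quad bab=b,\quad asa=a\quad\Longrightarrow\quad asb=ab.
\end{equation}

Let $S\in\cI$. Write $a\preceq b$ if $b+a+b=b$, and $a\sim b$ if
$a\preceq b\preceq a$. Thus $\sim$ is Green's relation $\mathscr D$ on
$(S,+)$. The symbols $\mathscr R$ and $\mathscr L$ always refer to the
\emph{additive} reduct. So $a\RR b$ means $a+b=b$ and $b+a=a$, and
$a\LL b$ means $a+b=a$ and $b+a=b$. Both relations are contained in
$\sim$, and their intersection is equality. Since multiplication by a
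fixed element is an endomorphism of $(S,+)$, we have the following facts.
\begin{enumerate}
\item[(P1)] The relation $\sim$ is a congruence, $S/{\sim}\in\cP_0$,
and $\preceq$ induces the semilattice order of this quotient. Both
operations preserve $\preceq$, and $\dn e=\{s:s\preceq e\}$ is a
subsemiring for every $e$. In particular, $ab\preceq a+b$.
\item[(P2)] If $s\preceq a$, then $a+s\RR a$. If also $a\sim b$, then
$a+s+b=a+b$.
\item[(P3)] If $a\RR b$, then $s+a\RR s+b$, $sa\RR sb$ and $as\RR bs$.
\end{enumerate}
By (P1), an identity $\bu\approx\bv$ holds in $\cW\cap\cP_0$ if and only
if $\bu\sim\bv$ in $F$.

A product $(a+b)(r+s)$ has two expansions, which must agree:
\[
 ar+as+br+bs=ar+br+as+bs.
\]
Reversing either operation of an idempotent semiring produces an idempotent
semiring. Every statement below therefore has an \emph{additive dual} and
a \emph{multiplicative dual}. The former interchanges types $1$ and $2$,
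and the latter types $3$ and $4$.

\begin{thm}[\cite{Birjukov1970,Fennemore1971,Gerhard1970}; see also
\cite{GerhardPetrich1989,Howie1995}]\label{thm:bands}
The varieties of bands form a countably infinite distributive lattice,
and each of them is finitely based. Every proper variety of bands has
finitely many subvarieties. The variety of all bands is locally finite
and is not generated by a finite band.
\end{thm}

\begin{thm}[\cite{PastijnZhao2005,Ghosh2005,Pastijn2005}]\label{thm:comm}
The subvarieties of $\cP_0$ form a distributive lattice with $78$
elements, and each of them is finitely based. The multiplicative reducts
of members of $\cP_0$ are regular bands. Thus two words are equal in
$\cP_0$ if their variables have the same order of first occurrences and
the same order of last occurrences.
\end{thm}

\begin{lem}\label{lem:append}
Let $a,w,y\in S$. If $a\sim awa$ and $wy=w$, then $ay\preceq a+w$.
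\end{lem}
\begin{proof}
Multiply $ay\preceq a+y$ on the left by $aw$. This gives
\[
 ay\sim away\preceq awa+awy\sim a+aw\preceq a+w.\qedhere
\]
\end{proof}

\section{Ideal elements and left identities}\label{sec:ideal}

In this section, $S$ is an arbitrary idempotent semiring.

\subsection{The endomorphism associated with an ideal element}

Call $d\in S$ an \emph{ideal element} if $ds\preceq d$ and $sd\preceq d$
for all $s\in S$. Sums of ideal elements, and elements $\sim$-related to
ideal elements, are ideal elements. If $s\preceq e$, then $ese$ is an
ideal element of $\dn e$, and $s\preceq ese$.

When all elements are ideal elements, the next lemma says that $(S,+)$
is a regular band. For this special class, see
\cite{SenGuoShum2000,WangZhouGuo2005}.

\begin{lem}\label{lem:endo}
Let $d$ be an ideal element of $S$. Then $\varphi_d(s)=d+s+d$ defines an
idempotent endomorphism of $S$, and $d$ is a zero of its image. Moreover,
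$\varphi_d(s)=d$ if and only if $s\preceq d$.
\end{lem}
\begin{proof}
Write $\varphi=\varphi_d$. We have $d\varphi(s)=d+ds+d=d$, and likewise
$\varphi(s)d=d$. Apart from preservation of the operations, the other
assertions follow from the definitions.

Suppose first that $S$ has a multiplicative left identity $1$. The two
expansions of $(d+1)(s+d)$ give
\begin{equation}\label{eq:endo1}
 ds+d+s+d=ds+s+d.
\end{equation}
Let $p\preceq d$ and $d'=d+p$. Then $d'\RR d\RR dd'$. The expansions of
$(d+1)(d'+s)$ are $dd'+ds+d'+s$ and $dd'+d'+ds+s$. By (P2), their
equality reduces to $d'+s=d'+ds+s$. Using \eqref{eq:endo1}, we obtain
\[
 d'+s+d=d'+ds+s+d=d'+ds+d+s+d=d+s+d.
\]
This calculation and its additive dual prove
\begin{equation}\label{eq:endo2}
 d+p+s+d=d+s+d=d+s+p+d\qquad(p\preceq d,\ s\in S).
\end{equation}
Now use \eqref{eq:endo2}, the expansions of $(d+1)(a+b)$, and
\eqref{eq:endo1}:
\begin{align*}
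 d+a+b+d&=d+da+db+a+b+d=d+da+a+db+b+d\\
 &=d+a+db+b+d=d+a+db+d+b+d\\
 &=d+a+d+b+d.
\end{align*}
Thus $\varphi$ preserves addition in this case.

For general $S$, put $u=\varphi(a+b)$ and $v=\varphi(a)+\varphi(b)$.
For each $z\in S$, the subsemiring $zS$ has left identity $z$ and ideal
element $zd$. The first case, applied to $za$ and $zb$, gives $zu=zv$.
By multiplicative duality, $uz=vz$. Hence $u=uu=uv=vv=v$. Finally,
\[
 \varphi(a)\varphi(b)=d+a\varphi(b)+d=\varphi(ad+ab+ad)=\varphi(ab),
\]
because $\varphi$ preserves addition and $ad\preceq d$.
\end{proof}

\begin{cor}\label{cor:ideal}
Let $d,d'$ be ideal elements of $S$, and let $a,b\in S$.
\begin{enumerate}
\item If $d\RR d'$, then $d+a\RR d'+a$. Hence $\mathscr R$ is a
congruence on the additive band of ideal elements.
\item We have $d+a\RR d+b$ if and only if
$\varphi_d(a)\RR\varphi_d(b)$. If this holds and $d\preceq d'$, then
$d'+a\RR d'+b$.
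\item If $ab\preceq d$ and $ba\preceq d$, then $d+a+b\RR d+b+a$.
\end{enumerate}
\end{cor}
\begin{proof}
By (P2), $d+s\RR\varphi_d(s)$ for all $s$. In (1), it follows that
\[
 d'+a=d+d'+a\RR\varphi_d(d'+a)=\varphi_d(a)\RR d+a.
\]
For (2), note also that $d\preceq d'$ implies
$\varphi_{d'}\varphi_d=\varphi_{d'}$. For (3), apply $\varphi_d$ to the
expansions $ab+a+b+ba$ and $ab+b+a+ba$ of $(a+b)(b+a)$.
\end{proof}

\subsection{Sums beginning with a left identity}

\begin{lem}\label{lem:left}
If $1$ is a left identity of $S$ and $a\preceq1+s$, then
$1+s\RR1+as+s$.
\end{lem}
\begin{proof}
The expansions of $(1+a)(1+s)$ are $1+s+a1+as$ and $1+a1+s+as$.
Since $a1,as\preceq1+s$, property (P2) gives
\begin{equation}\label{eq:left}
 1+s\RR1+a1+s.
\end{equation}
Expanding $(a1+s)^2$ gives $a1+s=a1+sa1+as+s$. Therefore
\[
 1+a1+s=1+(a+sa)1+(as+s)\RR1+as+s,
\]
where the last step is \eqref{eq:left} for the elements $a+sa$ and $as+s$.
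\end{proof}

\begin{lem}\label{lem:twosided}
Let $m,y\in S$ satisfy $mym=m$, and put $g=my$. If $a,b\in mSy$,
$a\sim b$, $a=g+a+g$ and $b=g+b+g$, then $a=b$.
\end{lem}
\begin{proof}
We have $ab\sim a\sim b$, and $g+ab=ab$ because $ab=(g+a)(g+b)$.
The element $g$ is a left identity of $mS$. Lemma~\ref{lem:left} gives
\[
 b=g+b\RR g+ab+b\RR ab.
\]
The element $y$ is a right identity of $Sy$. For $s=y+a$, the
multiplicative dual of Lemma~\ref{lem:left} gives $y+s\RR y+sb+s$.
Multiply on the left by $m$. Since $ms=a$, we obtain
$a\RR g+ab+a\RR ab$. Thus $a\RR b$. By additive duality, $a\LL b$.
\end{proof}

\begin{lem}\label{lem:replace}
For $m\in S$, the set $K_m=\{s\in S:ms=s,\ sm=m\}$ is a subsemiring
belonging to $\cP_4$. Suppose that $mym=m$. Then $K_my\subseteq K_m$.
If also $p,w,q\in K_m$ and $wy=w$, then
\[
 p+w+q=p+(p+w+q)y+q.
\]
\end{lem}
\begin{proof}
The set $K_m$ is closed under addition, and $ss'=sms'=ms'=s'$ for
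$s,s'\in K_m$. By \eqref{eq:delete}, $sym=sm=m$, so $sy\in K_m$.
Multiply the equalities
\[
 p+y=p+yp+py+y,\qquad y+q=y+qy+yq+q
\]
on the left by $w$. The results are $p+w=p+py+w$ and $w+q=w+qy+q$.
Hence $p+w+q=p+py+w+qy+q$, which is the required equality.
\end{proof}

\section{The last letters of the summands}\label{sec:last}

In a member of $\cP_4$, the value of a term depends only on the sequence
of last letters of its summands. We now show that, after a fixed word has
been placed at both ends of a sum and at the beginning of every summand,
only semirings of type $4$ and those in $\cP_0$ need to be considered.
Fix $\cW\subseteq\cI$.

\begin{pro}\label{pro:last}
Suppose that $\bu\approx\bv$ holds in $\cW\cap\cP_0$ and in every member
of $\cW$ of type $4$. Then, for every word $\bm$, the variety $\cW$ satisfies
\[
 \bm+\bm\bu+\bm\approx\bm+\bm\bv+\bm.
\]
\end{pro}
\begin{proof}
We use induction on the number of variables of $\bu\approx\bv$ outside
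$c(\bm)$. Let $e,f\in F$ be the values of the two displayed terms. Then
$e\sim f$. Put $S=\dn e$, and form $K=K_{\bm}$ in $F$.

Call a summand $\bw$ of $\bu$ or $\bv$ \emph{inner} if
$c(\bw)\subseteq c(\bm)$, and \emph{outer} otherwise. For inner $\bw$,
we have $\bm\bw\in K$. If there are outer summands, let $r$ be the sum
of the corresponding words $\bm\bw$, put $d=ere$, and let $\varphi$ be
the endomorphism $\varphi_d$ of $S$. If there are none, let $\varphi$ be
the identity map of $S$.

\emph{Step 1: $\varphi(e)=\varphi(f)$.}
Obtain $e_0,f_0\in K\cap S$ from the sums defining $e,f$ by deleting
all $\bm\bw$ with $\bw$ outer. Then $\varphi(e)=\varphi(e_0)$ and
$\varphi(f)=\varphi(f_0)$.

Let $y=t(\bw)$ for an inner summand $\bw$ of either term. Since
\[
 e=\bm(\bm\bw)\bm e\preceq e(\bm\bw)e\preceq e,
\]
Lemma~\ref{lem:append} gives $ey\in S$. Also $ey=fy$ by
Lemma~\ref{lem:twosided}. If $\bw'$ is outer and $\bn=\bm\bw'$, then
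$\bn y\preceq ey\preceq e$, and so
$\bn y=(\bn y)\bn(\bn y)\preceq ere=d$. Consequently,
\[
 \varphi(e_0y)=\varphi(ey)=\varphi(fy)=\varphi(f_0y).
\]
Denote this element by $s_y$.

By Lemma~\ref{lem:replace}, we may successively replace each interior
summand $\bm\bw$ of $e_0$ by $e_0t(\bw)$ without changing the value of
the sum. Hence
\begin{equation}\label{eq:tails}
 \varphi(e)=\varphi(\bm)+\sum_{\bw}s_{t(\bw)}+\varphi(\bm),
\end{equation}
where $\bw$ runs in order through the inner summands of $\bu$, if any.
The same formula holds for $f$ and $\bv$, with the same elements $s_y$.

Let $T=\varphi(K\cap S)\in\cW\cap\cP_4$. Assign $s_y\in T$ to each
letter $y$ considered above, and $\varphi(\bm)$ to the other letters of
$\bm$. If there are no outer summands, evaluating $\bu\approx\bv$ in $T$
and using \eqref{eq:tails} proves the claim. Otherwise $d$ is a zero of
$T\cup\{d\}$. If $d\in T$, then $T=\{d\}$ and the claim is immediate.
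If $d\notin T$, then $T\cup\{d\}\cong T^0$ is a member of $\cW$ of
type $4$. Assign $d$ to all letters outside $c(\bm)$. The claim again
follows from $\bu\approx\bv$ and \eqref{eq:tails}.

\emph{Step 2: $e=f$.}
If there are no outer summands, this is Step~1. Otherwise $d$ is a sum
of words $\bn$, each containing all the letters of $\bm$ and at least
one further variable of $\bu\approx\bv$. The induction hypothesis for
the word $\bn\bm$ gives $\bn e=\bn f$. Thus $de=df$. Call this element
$d'$. It satisfies $d'\sim d$, so it is an ideal element of $S$ and
$\varphi_{d'}\varphi=\varphi_{d'}$. By Step~1,
$\varphi_{d'}(e)=\varphi_{d'}(f)$.

The elements $d,e,f$ belong to $\bm F$, which has left identity $\bm$.
By Lemma~\ref{lem:left},
\[
 e=\bm+e\RR\bm+de+e\RR\bm+\varphi_{d'}(e).
\]
The same calculation applies to $f$, so $e\RR f$. The additive dual of
Lemma~\ref{lem:left} gives $e\LL\varphi_{d'}(e)+\bm$ and
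$f\LL\varphi_{d'}(f)+\bm$. Hence $e=f$.
\end{proof}

\section{A decomposition of every variety of idempotent semirings}
\label{sec:decomposition}

We continue to work in the free algebra $F$ of a fixed $\cW\subseteq\cI$.

\subsection{Reduction to two summands}

For a term $\bz$ and a word $\bw\preceq\bz$, put
\[
 \bl{\bw}_{\bz}=(\bw+\bz\bw)(\bw+\bw\bz).
\]
The subscript is omitted when $\bz$ is fixed. Since
$\bl{\bw}\sim\bz\bw\bz$, this is an ideal element of $\dn\bz$.
For words $\ba,\bb,\br\preceq\bz$, we have
\begin{equation}\label{eq:content}
 c(\br)\subseteq c(\ba\bb)\quad\Longrightarrow\quad
 \bl{\ba}\bl{\bb}\preceq\bl{\br}.
\end{equation}
Indeed, $s=\bz\ba\bz\bb\bz$ satisfies
$\bl{\ba}\bl{\bb}\sim s=s\br s\preceq\bz\br\bz$. In particular,
$\ba\preceq\bl{\ba}\preceq\bl{\br}$ if $c(\br)\subseteq c(\ba)$.

\begin{lem}\label{lem:blocks}
If $\bu=\bu_1+\cdots+\bu_m$, then
$\bu\RR\bl{\bu_1}_{\bu}+\cdots+\bl{\bu_m}_{\bu}$.
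\end{lem}
\begin{proof}
Put $d_k=\bu\bu_1\bu+\cdots+\bu\bu_k\bu$, so that $d_m=\bu$.
From $\bu=\bu_1+\bu$ we obtain $\bl{\bu_1}=\bu\bu_1\bu=d_1$.
Let $k>1$ and $\varphi=\varphi_{d_{k-1}}$. This endomorphism sends
$\bu_1,\ldots,\bu_{k-1}$ to the zero of its image. Hence
$\varphi(\bu)=\varphi(\bu_k)+\varphi(\bu)$, and therefore
$\varphi(\bl{\bu_k})=\varphi(\bu\bu_k\bu)$. By
Corollary~\ref{cor:ideal}(2), $d_k\RR d_{k-1}+\bl{\bu_k}$.
Induction and Corollary~\ref{cor:ideal}(1) finish the proof.
\end{proof}

Given $\bu=\bu_1+\cdots+\bu_m$ and $\bv=\bv_1+\cdots+\bv_n$, put
\[
 \bs_{kl}=\bv_1+\cdots+\bv_{l-1}+\bu_1+\cdots+\bu_{k-1}.
\]
Call $(k,l)$ \emph{critical} if no summand of $\bs_{kl}$ has all its
variables in $c(\bu_k\bv_l)$. In particular, $(1,1)$ is critical.
In $T^0$, where $T\in\cP_1$, the value of a sum is its first nonzero
summand, if there is one. By assigning $0$ to all variables outside
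$c(\bu_k\bv_l)$, we see that for a critical pair
\begin{equation}\label{eq:critical}
 T^0\models\bu\approx\bv\quad\Longrightarrow\quad
 T\models\bu_k\approx\bv_l\qquad(T\in\cP_1).
\end{equation}

\begin{lem}\label{lem:reduction}
Suppose that $\bu\approx\bv$ holds in $\cW\cap\cP_0$ and in all members
of $\cW$ of types $3$ and $4$. Put $\bz=\bv$ and
$d_{kl}=\bz\bs_{kl}\bz$, with $d_{11}$ omitted. If
\begin{equation}\label{eq:swap}
 d_{kl}+\bl{\bu_k}+\bl{\bv_l}\RR d_{kl}+\bl{\bv_l}+\bl{\bu_k}
\end{equation}
for every critical pair $(k,l)$, then $\bu\RR\bv$.
\end{lem}
\begin{proof}
We have $\dn\bu=\dn\bv$. For each word $\bw$, Proposition~\ref{pro:last}
and its multiplicative dual give
$\bw+\bw\bu\RR\bw+\bw\bv$ and $\bw+\bu\bw\RR\bw+\bv\bw$.
Thus $\bl{\bu_k}_{\bu}\RR\bl{\bu_k}_{\bv}$ by (P3).
Lemma~\ref{lem:blocks} and Corollary~\ref{cor:ideal}(1) now give
\[
 \bu\RR U:=\bl{\bu_1}+\cdots+\bl{\bu_m},\qquad
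 \bv\RR V:=\bl{\bv_1}+\cdots+\bl{\bv_n}.
\]

For a pair that is not critical, \eqref{eq:swap} follows from
\eqref{eq:content} and Corollary~\ref{cor:ideal}(3). So it holds for all
pairs. Transform $U+V$ into $V+U$ by moving $\bl{\bv_1}$ to the left one
place at a time, then $\bl{\bv_2}$, and so on. When $\bl{\bv_l}$ passes
$\bl{\bu_k}$, the sum preceding them is empty if $k=l=1$, and is
$\sim$-related to $d_{kl}$ otherwise. By Corollary~\ref{cor:ideal}(1)
and~(2), each interchange preserves the $\mathscr R$-class of the whole
sum. Since $U\sim V$, we conclude that $U\RR U+V\RR V+U\RR V$.
\end{proof}

\begin{cor}\label{cor:test}
Let $\bu\sim\bv$ in $F$. Suppose that the values of $\bu$ and $\bv$ are
$\mathscr R$-related under every assignment in a member of $\cW$ of type
$3$ or $4$. Suppose also that $T^0\models\bu\approx\bv$ for all
$T\in\cP_1$, whether or not $T^0\in\cW$. Then $\bu\RR\bv$ in $F$.
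\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:reduction} to the identity $\bu+\bv\approx\bv$.
By \eqref{eq:critical}, the two words belonging to a critical pair are
equal in every band. Hence \eqref{eq:swap} is trivial, and
$\bu\RR\bu+\bv\RR\bv$.
\end{proof}

\subsection{Interchanging two summands}

Fix a term $\bz$. We treat two settings simultaneously.
\begin{enumerate}
\item[(I)] Let $\cB=\cW\cap\cP_1$, and let $\varphi$ be the identity map
of $\dn\bz$. The summand $d$ is omitted wherever it appears.
\item[(II)] Let $\cB=\{T\in\cP_1:T^0\in\cW\}$, which may be empty.
Fix a word $\br\preceq\bz$, and put $d=\bz\br\bz$ and
$\varphi=\varphi_d$ on $\dn\bz$.
\end{enumerate}
For $a,b\preceq\bz$, write $a\equiv b$ if $d+a\RR d+b$, or equivalently
if $\varphi(a)\RR\varphi(b)$. This equivalence contains $\mathscr R$.
By Lemma~\ref{lem:endo} and Corollary~\ref{cor:ideal}(1), it is a
congruence on the additive band of ideal elements of $\dn\bz$.

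A pair of words $\ba,\bb\preceq\bz$ is \emph{elementary} if
$\ba\approx\bb$ holds in $\cB$, does not hold in all bands, and has one
of the following forms:
\begin{enumerate}
\item[(A)] $\bb=\ba\bs\ba$ for a word $\bs\preceq\bz$;
\item[(B)] $\ba=\bp\bq$ and $\bb=\bp y\bq$, where $y$ is a letter,
$\bp$ may be empty, and $c(\bp y)\subseteq c(\bq)$.
\end{enumerate}

The proof of the next lemma controls unwanted summands by multiplying by
a prefix and a suffix and using the regular band law. A similar device
occurs in \cite[Section~5]{WangWang2026}.

\begin{lem}\label{lem:lift}
For every elementary pair there are terms $\be,\bff\preceq\bz$, with
first summands $\ba,\bb$, respectively, such that $\be\equiv\bff$.
In case \textnormal{(A)}, all their summands belong to $\{\ba,\bb\}$.
In case \textnormal{(B)}, all their summands are, modulo the band laws,
of the form $\bp\bw\bq$ with $c(\bw)\subseteq c(\bq)$.
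\end{lem}
\begin{proof}
We first find a word identity $\alpha\approx\beta$ of $\cB$ and words
$\bg_1,\ldots,\bg_j$ such that
\begin{equation}\label{eq:instance}
 \bp\,\alpha(\bg_1,\ldots,\bg_j)\,\bq=\ba,\qquad
 \bp\,\beta(\bg_1,\ldots,\bg_j)\,\bq=\bb
\end{equation}
in every band, and such that
\begin{equation}\label{eq:bound}
 \bp\bw\bq\preceq\bz
\end{equation}
for every product $\bw$ of the words $\bg_i$ and, in setting (II), $\br$.

In case (A), we have $c(\ba)\ne c(\bb)$. No member of $\cB$ can then
contain a two-element multiplicative semilattice, so $\cB$ satisfies
$x_1\approx x_1x_2x_1$. Take this identity, with
$\bp=\bq=\bg_1=\ba$ and $\bg_2=\bs$. Condition \eqref{eq:bound} holds
because $\dn\bz$ is a subsemiring.

In case (B), we have $c(\bp)\ne c(\bq)$ by \eqref{eq:delete}. Let $y'$ be
the first letter of $\bq$ outside $c(\bp)$. Take $\alpha=\ba$ and
$\beta=\bb$, and let the $\bg_i$ be the images of the letters of $\bq$
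under the substitution
\[
 \theta(x)=\begin{cases}
 x&\text{if }x\in c(\bp),\\
 y\bq&\text{if }x=y\notin c(\bp),\\
 y'\bq&\text{otherwise.}
 \end{cases}
\]
Write $\bq=\bq'y'\bq''$ with $c(\bq')\subseteq c(\bp)$, allowing
$\bq',\bq''$ to be empty. In every band,
\[
 \theta(\bq)\bq=\bq'y'\bq\,\theta(\bq'')\bq=\bq\,\theta(\bq'')\bq=\bq,
\]
and \eqref{eq:instance} follows. To prove \eqref{eq:bound}, consider the
factors of the product $\bw$. Delete those factors $\theta(x)$ for which
$x\in c(\bp)$, replace those given by the second line of the definition
by $\bb$ and those given by the third line by $\ba$, and keep the factors
$\br$. Append $\ba$, and call the result $\bn$. Then $\bn\preceq\bz$.
The words $\bp\bw\bq$ and $\bp\bn$ have the same order of first
occurrences. They also have the same order of last occurrences, since
both end in $\bq$ and all letters outside $c(\bq)$ come from copies of
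$\br$. Thus $\bp\bw\bq\sim\bp\bn$ by Theorem~\ref{thm:comm}. As
$\bn=\bn\ba\bn$ and $\bp\ba=\ba$, the multiplicative dual of
Lemma~\ref{lem:append} gives $\bp\bn\preceq\bn+\ba\preceq\bz$.

In both cases, put $\tau=\bg_1+\cdots+\bg_j$. In setting (I), let $\psi$
be the identity map of $G=\dn\tau$. In setting (II), let
$\omega=(\tau+\br)\br(\tau+\br)$, and let $\psi$ be the endomorphism
$\varphi_\omega$ of $G=\dn(\tau+\br)$. Let $C$ be the $\sim$-class of
$\psi(\tau)$ in $\psi(G)$. It is a subsemiring, and $s+s'\RR s$ for all
$s,s'\in C$. Hence $\mathscr R$ is a congruence on $C$, and
$C/\mathscr R\in\cW\cap\cP_1$. In setting (II), either $C=\{\omega\}$,
or $\omega\notin C$ and $C\cup\{\omega\}\cong C^0$. In the latter case,
$(C/\mathscr R)^0\in\cW$. In every case, therefore, $C/\mathscr R$
satisfies $\alpha\approx\beta$.

Evaluate this identity at the elements $\psi(\bg_i+\tau)\in C$. Writing
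$A$ and $B$ for the values of $\alpha$ and $\beta$ at
$(\bg_1+\tau,\ldots,\bg_j+\tau)$, we obtain $\psi(A)\RR\psi(B)$.
Let $\be$ and $\bff$ be the expansions of $\bp A\bq$ and $\bp B\bq$.
By \eqref{eq:instance} and \eqref{eq:bound}, their summands have the
stated properties. In setting (I), (P3) gives $\be\RR\bff$. In
setting (II), it gives
\[
 \bp\omega\bq+\be+\bp\omega\bq\RR\bp\omega\bq+\bff+\bp\omega\bq.
\]
Each summand $\bn$ of $\bp\omega\bq$ satisfies $\bn\preceq\bz$ by
\eqref{eq:bound}, and has $\br$ as a factor. Hence
$\bn=\bn\br\bn\preceq d$. Applying $\varphi$ yields
$\varphi(\be)\RR\varphi(\bff)$.
\end{proof}

\begin{lem}\label{lem:elementary}
For every elementary pair, $\bl{\ba}+\bl{\bb}\equiv\bl{\bb}+\bl{\ba}$.
\end{lem}
\begin{proof}
Take $\be,\bff$ from Lemma~\ref{lem:lift}, and put
$\bk=\bl{\bb}+\bl{\ba}$. Since
$\varphi(\be)+\varphi(\bff)=\varphi(\bff)$, we have
$\be+\bff+\bk\equiv\bff+\bk$. It is enough to prove
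\begin{equation}\label{eq:four}
 d+\bl{\ba}+\bl{\bb}\RR d+\be+\bff+\bk,\qquad d+\bff+\bk\RR d+\bk.
\end{equation}
We check the hypotheses of Corollary~\ref{cor:test}. Every summand of
$\be$ and $\bff$ contains all the letters of $\ba$. By
\eqref{eq:content}, the four terms in \eqref{eq:four} are
$\sim$-related to $d+\bl{\ba}$.

Consider an assignment in $T^0$, where $T\in\cP_1$. Here $\bl{\bw}$ has
the same value as $\bw$. If $d$ is present and nonzero, all four terms
have its value. Assume that $d$ is omitted or zero. If $\ba$ is zero,
so are all four terms. If $\ba$ is nonzero, the first two terms have the
value of $\ba$. The last two then have the value of $\bb$ if $\bb$ is
nonzero. If $\bb$ is zero, we are in case (A), and they have the value
of $\ba$.

Next consider an assignment in a member $T$ or $T^0$ of $\cW$, where
$T\in\cP_3$. By ``nonzero'' we mean belonging to $T$. If $d$ is present
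and nonzero, it has the value of $\bz$, and all four values are
$\mathscr R$-related to it. Assume that $d$ is omitted or zero.

If $h(\ba)=h(\bb)$, then we are in case (A), or in case (B) with $\bp$
nonempty. Every summand of $\be$ and $\bff$ thus begins with $h(\ba)$.
The four terms are all zero if $\ba$ is zero, and all have the value of
$\ba+\bz$ otherwise.

Suppose that $h(\ba)\ne h(\bb)$. A two-element left zero subsemigroup
of $(T,+)$ would be a subsemiring in $\cP_1\cap\cP_3$, and would fail
$\ba\approx\bb$. It would also belong to $\cB$. This is clear in
setting (I), and in setting (II) the assumption that $d$ is zero means
that $T^0\in\cW$. Hence there is no such subsemigroup. For $s\sim s'$,
the set $\{s+s',s'\}$ is an additive left zero semigroup, so $s+s'=s'$.
Thus $\sim$ coincides with $\mathscr R$, and the four values are
$\mathscr R$-related.

Finally, all summands of $\be$ and $\bff$ end with $t(\ba)$. For type $4$,
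we can therefore use the multiplicative dual of the argument for type $3$
with $h(\ba)=h(\bb)$.
\end{proof}

\begin{pro}\label{pro:swap}
If $\ba,\bb\preceq\bz$ are words and $\cB\models\ba\approx\bb$, then
\[
 \bl{\ba}+\bl{\bb}\equiv\bl{\bb}+\bl{\ba}.
\]
\end{pro}
\begin{proof}
Put $\ba'=\ba\bb\ba$ and $\bb'=\bb\ba\bb$. These words lie in $\dn\bz$,
have the same variables, and equal $\ba$ in $\cB$. The words $\ba,\ba'$
either are equal in all bands or form an elementary pair of the
form (A). Since $\bl{\ba'}\preceq\bl{\ba}$, Lemma~\ref{lem:elementary}
gives $\bl{\ba}\equiv\bl{\ba'}+\bl{\ba}$. Likewise,
$\bl{\bb}\equiv\bl{\bb'}+\bl{\bb}$.

Let $\bp$ run through the prefixes of $\bb'$, starting with the empty
one. The multiplicative dual of Lemma~\ref{lem:append} gives
$\bp\ba'\preceq\ba'+\bb'\preceq\bz$, and $\cB$ satisfies
$\bp\ba'\approx\bp\bb'\approx\bb'$. Two consecutive words $\bp\ba'$ and
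$\bp y\ba'$ either are equal in all bands or form an elementary pair of
the form (B). Moreover, $\bl{\bp\ba'}\sim\bl{\bp y\ba'}$ by
\eqref{eq:content}. Lemma~\ref{lem:elementary} and (P2) give
$\bl{\bp\ba'}\equiv\bl{\bp y\ba'}$. Hence
$\bl{\ba'}\equiv\bl{\bb'\ba'}$. By multiplicative duality,
$\bl{\bb'}\equiv\bl{\bb'\ba'}$. Using \eqref{eq:content} and
Corollary~\ref{cor:ideal}(3) in the second step, we conclude that
\begin{align*}
 \bl{\ba}+\bl{\bb}&\equiv\bl{\ba'}+\bl{\ba}+\bl{\bb}
 \equiv\bl{\ba'}+\bl{\bb}+\bl{\ba}\\
 &\equiv\bl{\bb'}+\bl{\bb}+\bl{\ba}\equiv\bl{\bb}+\bl{\ba}.\qedhere
\end{align*}
\end{proof}

\subsection{A criterion for identities}

\begin{thm}\label{thm:decomposition}
An identity holds in a variety $\cW\subseteq\cI$ if and only if it holds
in $\cW\cap\cP_0$ and in all members of $\cW$ of types $1$--$4$.
\end{thm}
\begin{proof}
Let $\bu\approx\bv$ hold in these members. Put $\bz=\bv$. We verify
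\eqref{eq:swap} for each critical pair. The identity $\bu_1\approx\bv_1$
holds in $\cW\cap\cP_1$, so Proposition~\ref{pro:swap} in setting (I)
deals with $(1,1)$. For any other critical pair $(k,l)$, choose a summand
$\br$ of $\bs_{kl}$ and use setting (II). By \eqref{eq:critical}, the
class $\cB$ satisfies $\bu_k\approx\bv_l$. Proposition~\ref{pro:swap}
gives \eqref{eq:swap} with $\bz\br\bz$ in place of $d_{kl}$, and
Corollary~\ref{cor:ideal}(2) gives \eqref{eq:swap} itself.
Thus $\bu\RR\bv$ by Lemma~\ref{lem:reduction}. By additive duality,
$\bu\LL\bv$. Hence $\bu=\bv$ in $F$. The converse is clear.
\end{proof}

For $Y\subseteq X$, let $\bu_Y$ be the sequence of those summands of $\bu$
whose variables lie in $Y$. These are the nonzero summands under an
assignment in $T^0$ that sends exactly the variables outside $Y$ to $0$.
Taking $\cW=\cI$ reduces the word problem for $\cI$ to the known word
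problems for bands and for $\cP_0$.

\begin{cor}\label{cor:word}
The identity $\bu\approx\bv$ holds in all idempotent semirings if and
only if it holds in $\cP_0$ and, for every $Y\subseteq X$, either
$\bu_Y$ and $\bv_Y$ are both empty, or both are nonempty and each of the
following has the same value in the free band for $\bu_Y$ as for $\bv_Y$:
\begin{enumerate}
\item the first summand;
\item the last summand;
\item the word formed by the first letters of the successive summands;
\item the word formed by the last letters of the successive summands.
\end{enumerate}
\end{cor}

\section{The lattice of varieties and their finite bases}\label{sec:lattice}

\subsection{Adjoining a zero}

Let $D=\{0,1\}$ be the two-element distributive lattice. It is obtained
by adjoining a zero to the trivial semiring. For a variety
$\cW\subseteq\cI$, put
\[
 \cW^\flat=\{S\in\cI:S^0\in\cW\}.
\]
This class is empty if $D\notin\cW$. Otherwise it is a subvariety of
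$\cW$: closure under subalgebras and homomorphic images is clear, and
$(\prod S_j)^0$ embeds in $\prod S_j^0$ for every nonempty family.
In forming joins, we regard $\varnothing$ as lying below the trivial variety.

Let $\sigma$ be an identity $\bu\approx\bv$ in the variables
$x_1,\ldots,x_n$. Take a new variable $x_0$, put $\tau=x_0+\cdots+x_n$
and $\omega=\tau x_0\tau$, and define
\[
 \sigma^\flat:\quad\omega+\bu+\omega\approx\omega+\bv+\omega.
\]

\begin{lem}\label{lem:flat}
The variety $\cW$ satisfies $\sigma^\flat$ if and only if $\cW^\flat$
satisfies $\sigma$. The operator $\cW\mapsto\cW^\flat$ preserves joins
and intersections. Every nontrivial member of $\cW$ with a zero belongs
to $\cW^\flat$. In particular, $(\cW^\flat)^\flat=\cW^\flat$.
\end{lem}
\begin{proof}
Let $S\in\cW$ have a zero $o$, and let $s\ne o$. Then $\{o,s\}\cong D$,
and $S^0$ is isomorphic to the subsemiring $(S\times\{1\})\cup\{(o,0)\}$
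of $S\times D$. This proves the last two assertions.

If $S^0$ satisfies $\sigma^\flat$, assigning $0$ to $x_0$ shows that $S$
satisfies $\sigma$. Conversely, suppose that $\cW^\flat\models\sigma$.
In $F$, the subsemiring $\varphi_\omega(\dn\tau)$ has a zero, so it is
trivial or belongs to $\cW^\flat$. Hence
$\varphi_\omega(\bu)=\varphi_\omega(\bv)$, which is $\sigma^\flat$.

It follows that $(\bigvee\cW_j)^\flat$ and $\bigvee\cW_j^\flat$ satisfy
the same identities. They are also empty simultaneously. Indeed, if
$D\notin\cW_j$ for all $j$, the preceding argument shows that every
$\cW_j$ satisfies $\omega+x_1+\omega\approx\omega$, which fails in $D$.
Preservation of intersections is immediate.
\end{proof}

\subsection{Admissible systems}

For $i\in\{0,1,2\}$ and $j\in\{3,4\}$, the intersection $\cP_i\cap\cP_j$
is a minimal nontrivial variety, generated by a two-element semiring
$Z_{ij}$. The other intersections of two distinct varieties $\cP_i$ are
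trivial. A tuple $(\cU_0,\ldots,\cU_4)$ of varieties
$\cU_i\subseteq\cP_i$ is \emph{coherent} if
\[
 Z_{ij}\in\cU_i\quad\Longleftrightarrow\quad Z_{ij}\in\cU_j
\]
for these six semirings. Equivalently, $\cU_j\cap\cP_i\subseteq\cU_i$
for all $i,j$. A system
\[
 (\cU_0,\ldots,\cU_4;\ \cV_1,\ldots,\cV_4)
\]
is \emph{admissible} if $(\cU_0,\ldots,\cU_4)$ is coherent and, with
$\cV_0=\cU_0^\flat$, one of the following holds:
\begin{enumerate}
\item all of $\cV_0,\ldots,\cV_4$ are empty;
\item $(\cV_0,\ldots,\cV_4)$ is coherent and $\cV_i\subseteq\cU_i$ for all $i$.
\end{enumerate}
Every variety $\cW\subseteq\cI$ gives an admissible system
\[
 \Theta(\cW)=(\cW\cap\cP_0,\ldots,\cW\cap\cP_4;\
 \cW^\flat\cap\cP_1,\ldots,\cW^\flat\cap\cP_4).
\]
Conversely, the \emph{variety of} an admissible system is the variety
generated by $\cU_0,\ldots,\cU_4$ and all $T^0$ with
$T\in\cV_1\cup\cdots\cup\cV_4$. By Theorem~\ref{thm:decomposition}, the
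variety of $\Theta(\cW)$ is $\cW$.

Let $\sigma$ be an identity $\bu\approx\bv$, considered within $\cP_i$.
We may and do assume that $\bu,\bv$ are words if $i\in\{1,2\}$, and sums
of variables if $i\in\{3,4\}$. Let $\bq$ be a product of all variables
of $\sigma$. Define $\sigma^*$ as follows:
\[
\begin{array}{c|l}
 i&\sigma^*\\\hline
 0&\bu+\bv+\bu\approx\bu\ \text{ and }\ \bv+\bu+\bv\approx\bv\\
 1&\bu+\bv\approx\bv+\bu+\bv\\
 2&\bv+\bu\approx\bv+\bu+\bv\\
 3&\bu\bq\approx\bv\bq\\
 4&\bq\bu\approx\bq\bv
\end{array}
\]
Within $\cP_i$, the conditions $\sigma$ and $\sigma^*$ are equivalent.

\begin{lem}\label{lem:star}
If $\sigma$ holds in the component $\cU_i$ of an admissible system, then
$\sigma^*$ holds in the variety of that system.
\end{lem}
\begin{proof}
For $i=0$, a semiring $S$ satisfies $\sigma^*$ exactly when $S/{\sim}$
satisfies $\sigma$. If $T\in\cU_j$, then
$T/{\sim}\in\cU_j\cap\cP_0\subseteq\cU_0$. If $T\in\cV_j$, then similarly
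$T/{\sim}\in\cV_0$, so $T^0/{\sim}\cong(T/{\sim})^0\in\cU_0$.

For $i\geq1$, the identity $\sigma^*$ holds in $T^0$ under every
assignment that gives one of its variables the value $0$. Since
$\cV_j\subseteq\cU_j$, it suffices to check $\sigma^*$ in each
$T\in\cU_j$. By duality, we may assume that $i=1$ or $i=3$.

Let $i=1$. The cases $j=0,1,2$ are immediate, and so is the case $j=3$
with $h(\bu)=h(\bv)$. If $j=3$ and $h(\bu)\ne h(\bv)$, then
$Z_{13}\notin\cU_1$, and hence $Z_{13}\notin\cU_3$. The values of
$\bu+\bv$ and $\bv+\bu+\bv$ form a left zero subsemigroup of $(T,+)$.
If they were distinct, they would form a copy of $Z_{13}$. The case
$j=4$ is dual.

Let $i=3$. Under any assignment in $T$, the values of the words $x\bq$,
for $x\in c(\bq)$, satisfy $(x\bq)(x'\bq)=x\bq$. They generate a
subsemiring in $\cU_j\cap\cP_3\subseteq\cU_3$. Evaluating $\sigma$ at
these elements gives $\bu\bq=\bv\bq$.
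\end{proof}

\begin{pro}\label{pro:lattice}
The admissible systems form a lattice under componentwise join and
intersection, and $\Theta$ is an isomorphism from the lattice of
subvarieties of $\cI$ onto it.
\end{pro}
\begin{proof}
By Theorem~\ref{thm:decomposition}, $\Theta$ is an order embedding.
Let $\cW$ be the variety of an admissible system. Lemma~\ref{lem:star}
gives $\cW\cap\cP_i=\cU_i$ for all $i$. For $i\geq1$, we have
$D\notin\cP_i$, so $\cU_i^\flat=\varnothing$. If the $\cV_i$ are empty,
Lemma~\ref{lem:flat} gives $\cW^\flat=\varnothing$. Otherwise it shows
that $\cW^\flat$ is generated by $\cV_0$ and the semirings $T^0$ with
$T\in\cV_1\cup\cdots\cup\cV_4$. Thus $\cW^\flat$ is the variety of the system
\[
 (\cV_0,\ldots,\cV_4;\ \cV_1,\ldots,\cV_4),
\]
which is admissible because $\cV_0^\flat=\cV_0$. Lemma~\ref{lem:star},
applied to this system, gives $\cW^\flat\cap\cP_i=\cV_i$. Hence $\Theta$
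is surjective.

Each $Z_{ij}$ generates an atom of the subvariety lattices of $\cP_i$ and
$\cP_j$. These lattices are distributive by Theorems~\ref{thm:bands}
and~\ref{thm:comm}. In either of them, $Z_{ij}$ therefore belongs to a
join of two varieties only if it belongs to one of the two. Together
with Lemma~\ref{lem:flat}, this shows that componentwise joins of
admissible systems are admissible. The same is clear for intersections.
\end{proof}

\subsection{Explicit finite bases}

\begin{pro}\label{pro:basis}
Let $\Theta(\cW)=(\cU_0,\ldots,\cU_4;\cV_1,\ldots,\cV_4)$. Let $\Sigma_i$
define $\cU_i$ within $\cP_i$, and let $\Delta_i$ define $\cV_i$ within
$\cP_i$, taking $\Delta_i=\varnothing$ if $\cV_i$ is empty. Then $\cW$ is
defined within $\cI$ by the identities
\[
 \sigma^*\quad(\sigma\in\Sigma_i,\ 0\leq i\leq4),\qquad
 (\delta^*)^\flat\quad(\delta\in\Delta_i,\ 1\leq i\leq4).
\]
\end{pro}
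\begin{proof}
Let $\cW'$ be the subvariety of $\cI$ defined by these identities.
By Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:star}, each
$\sigma^*$ holds in $\cW$ and each $\delta^*$ holds in $\cW^\flat$.
Lemma~\ref{lem:flat} then gives $\cW\subseteq\cW'$.

The identities $\sigma^*$ force $\cW'\cap\cP_i=\cU_i$. If the $\cV_i$ are
empty, then $D\notin\cU_0$, so $(\cW')^\flat$ is empty. Otherwise
$(\cW')^\flat$ satisfies every $\delta^*$, and
$(\cW')^\flat\cap\cP_i=\cV_i$. Thus $\Theta(\cW')=\Theta(\cW)$, and
$\cW'=\cW$.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) is Theorem~\ref{thm:decomposition}. By
Theorems~\ref{thm:bands} and~\ref{thm:comm}, all the sets $\Sigma_i$ and
$\Delta_i$ in Proposition~\ref{pro:basis} can be chosen finite. Since
$\cI$ is defined by finitely many identities, this proves (2).

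Proposition~\ref{pro:lattice} identifies the lattice of subvarieties of
$\cI$ with the lattice of admissible systems. The latter is a sublattice
of a product of nine countable distributive lattices, so it is countable
and distributive. It is infinite because $\cP_1$ has infinitely many
subvarieties.

It remains to prove (3). If $\cW$ contains none of $\cP_1,\ldots,\cP_4$,
then each component of $\Theta(\cW)$ has finitely many subvarieties, and
so does $\cW$. Since bands are locally finite and each term is a sum of
words, $\cI$ is locally finite. If $\cW$ has finitely many subvarieties,
it is therefore generated by one of its finite free algebras. Finally,
neither reduct of a finite idempotent semiring generates the variety of
all bands. The variety generated by such a semiring thus contains none
of $\cP_1,\ldots,\cP_4$.
\end{proof}

\begin{remark}
In particular, every finite idempotent semiring generates a finitely
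based variety with finitely many subvarieties. Together with
\cite{WangWang2026}, Theorem~\ref{thm:main} shows that a variety of
semirings satisfying $x^2\approx x$ is finitely based whenever its
addition is commutative or idempotent. The case in which addition has
neither property is not covered by these results.
\end{remark}

\end{document}
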